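\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Stability of Lamb dipoles by cutting and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 76B47}
\keywords{Lamb dipole, Euler equations, orbital stability, polarization}

\begin{abstract}
The orbital stability of the Lamb dipole in the two-dimensional Euler equations was established by K.~Abe and K.~Choi. We give a short and elementary proof of their theorem. Energy, enstrophy and impulse are combined into one quadratic form on non-negative densities in $\R^4$. Cutting a density along hyperplanes shows that minimizing sequences are compact, reflecting it shows that minimizers are radial, and the inequality $2st\le s^2+t^2$ identifies them with the dipole. Reflection also gives a short proof of the stability of vortex pairs with a mass constraint.
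\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lamb dipole}

The vorticity $\zeta$ of an ideal fluid in the plane obeys
\begin{equation}\label{euler}
\partial_t\zeta+v\cdot\nabla\zeta=0,\quad v=k*\zeta\quad\text{in }\R^2\times(0,\infty),\qquad \zeta(\cdot,0)=\zeta_0,
\end{equation}
where $k(x)=(2\pi)^{-1}(-x_2,x_1)|x|^{-2}$. Our vorticities are odd in $x_2$, and we regard them as functions on $\R^2_+=\{x_2>0\}$.

Chaplygin and Lamb found an explicit traveling wave of \eqref{euler}; see \cite{MV} for its history. Let $J_0,J_1$ be the Bessel functions and let $c_0$ be the first positive zero of $J_1$, so that $J_1'(c_0)=J_0(c_0)<0$. The \emph{Lamb dipole} of strength $\lambda>0$ and speed $W>0$ is $\omega_L=\lambda\max\{\Psi_L,0\}$, where, in polar coordinates on $\R^2_+$,
\begin{equation}\label{lamb}
\Psi_L=\begin{cases}C_LJ_1(\lambda^{1/2}r)\sin\theta,&r\le a,\\ -W(r-a^2/r)\sin\theta,&r>a,\end{cases}
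\qquad C_L=-\frac{2W}{\lambda^{1/2}J_0(c_0)},\quad a=\frac{c_0}{\lambda^{1/2}}.
\end{equation}

We write $\|\cdot\|_q$ for the $L^q$-norm and $\tau_s\omega(x)=\omega(x_1+s,x_2)$. Let $X$ be the space of functions on $\R^2_+$ with finite norm
\[
\|\omega\|_X=\|\omega\|_2+\|x_2\omega\|_1,
\]
and let $X_+$ be its cone of non-negative elements. The impulse and the kinetic energy are
\[
P[\omega]=\int_{\R^2_+}x_2\omega\dd x,\qquad E[\omega]=\frac12\int_{\R^2_+}\int_{\R^2_+}G(x,\xi)\omega(x)\omega(\xi)\dd x\dd\xi,
\]
with the Green function $G(x,\xi)=(4\pi)^{-1}\log(1+4x_2\xi_2|x-\xi|^{-2})$. A \emph{global weak solution} is a bounded continuous map $\zeta:[0,\infty)\to L^1\cap L^2(\R^2)$ which satisfies \eqref{euler} in the sense of distributions. The purpose of this paper is to give a simple proof of the following theorem of Abe and Choi.

\begin{thm}\label{main}
Let $0<\lambda,W<\infty$. For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\zeta_0\in X_+\cap L^1(\R^2_+)$ and
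\begin{equation}\label{small}
\inf_{s\in\R}\|\zeta_0-\tau_s\omega_L\|_2+\big|P[\zeta_0]-P[\omega_L]\big|\le\delta,
\end{equation}
then \eqref{euler} has a global weak solution such that
\begin{equation}\label{stab}
\inf_{s\in\R}\|\zeta(t)-\tau_s\omega_L\|_X\le\varepsilon\quad\text{for all }t\ge0.
\end{equation}
\end{thm}

The left-hand side of \eqref{small} is at most $\inf_s\|\zeta_0-\tau_s\omega_L\|_X$. Thus Theorem \ref{main} contains \cite[Theorem 1.1 and Remark 1.2]{AC}, where $\delta$ may also depend on a bound for $\|\zeta_0\|_1$.

Several proofs are known. Abe and Choi \cite{AC} maximize a penalized energy under constraints on impulse and mass. They obtain compactness from Lions' concentration-compactness principle \cite{Lions} and Steiner symmetrization. To identify the maximizers, they derive the Euler--Lagrange equation, establish regularity and decay, and apply the moving plane method, following Burton \cite{B96}. Wang \cite{Wang} deduces a similar result from Burton's compactness theorem \cite{B21} and variational characterization of the dipole \cite{B05}. The work closest to ours is that of Abe, Choi and Jeong \cite{ACJ}, who remove the finite mass condition. Their minimum is quadratic in the impulse, which simplifies the use of concentration-compactness, and the minimizers are again identified through the Euler--Lagrange equation. Li, Song and Zhou \cite{LSZ} take a different route, by spectral analysis of the second variation, a coercivity estimate coupling the core with its exterior, and modulation. This yields a quantitative estimate, which we do not obtain. For perturbations without the sign condition, see \cite{ACJQ}.

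\subsection{A quadratic functional}

We deduce Theorem \ref{main} from the properties of the conserved quantity
\[
\cQ[\omega]=\|\omega\|_2^2+\frac{P[\omega]^2}{\pi c_0^2}-2E[\omega].
\]

\begin{thm}\label{var}
Let $\lambda=W=1$. The functional $\cQ$ is non-negative on $X_+$, and its zeros there are the functions $c\,\tau_s\omega_L$ with $c\ge0$, $s\in\R$. If $\omega_n\in X_+$, $P[\omega_n]\to P[\omega_L]$ and $\cQ[\omega_n]\to0$, then $\inf_s\|\omega_n-\tau_s\omega_L\|_X\to0$.
\end{thm}

This is a reformulation of the variational results of \cite{ACJ}, and $\cQ\ge0$ is equivalent by scaling to the sharp energy inequality of \cite{AJY}, \cite{ACJ}. Our contribution is the proof. It needs no concentration-compactness alternative, Euler--Lagrange equation, elliptic regularity, moving planes or spectral analysis, and it quotes no rearrangement or isoperimetric theorem.

The argument is as follows. We view $\omega/x_2$ as a density $f$ on $\R^4$. The impulse becomes the mass of $f$ and the kinetic energy becomes its Newtonian energy. We then allow all densities, axisymmetric or not, and replace the coefficient of the squared mass by the smallest one that makes the form non-negative. Three steps remain.
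\begin{enumerate}
\item Cut $f$ along a hyperplane. The form is non-negative on both pieces, so the product of their masses is controlled by their interaction. Averaging over the position of the cut bounds the tail of $f$, and compactness follows.
\item Compare a minimizer with its reflection in a hyperplane that bisects its mass. If they differed, we could increase the energy. Hence minimizers are radial.
\item For radial densities Newton's theorem makes the kernel explicit. One use of $2st\le s^2+t^2$ then determines both the coefficient and the minimizers.
\end{enumerate}

Each of these devices has precedents. The passage to $\R^4$ is used in \cite{Yang}, \cite{B96}, \cite{AC}; in \cite{ACJ} it gives an energy inequality with a non-optimal constant, and in \cite{Sad} it is combined with rearrangement on three-dimensional slices. Step (1) is a quantitative form of the strict subadditivity observed in \cite{ACJ}, and the averaging over cuts is borrowed from work of Frank, Killip and Nam \cite{FKN} on the liquid drop model. Step (2) combines polarization \cite{BT}, as applied to nonlocal energies in \cite{MVS}, with the bisecting hyperplanes of Lopes \cite{Lopes} and Mari\c{s} \cite{Maris}. Step (3) is Schur's test; the reduction to a ball resembles Carlen and Loss's proof of the sharp Nash inequality \cite{CL}.

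Abe and Choi also prove stability for a larger family of vortex pairs. For $0<\mu,\nu,\lambda<\infty$, set
\[
K_{\mu,\nu}=\{\omega\in X_+\mid P[\omega]=\mu,\ \|\omega\|_1\le\nu\},\qquad F[\omega]=E[\omega]-\frac1{2\lambda}\|\omega\|_2^2.
\]
Let $m$ be the supremum of $F$ on $K_{\mu,\nu}$ and let $S$ be the set of maximizers. The identity behind step (2) also gives a short proof of their general result \cite[Theorems 1.3 and 1.4]{AC}. We include it, although Theorem \ref{main} does not depend on it.

\begin{thm}\label{gen}
Let $0<\mu,\nu,\lambda<\infty$.

\noindent
{\rm(i)} If $\omega_n\in K_{\mu_n,\nu}$, $\mu_n\to\mu$ and $F[\omega_n]\to m$, then there are $s_n\in\R$ such that $\{\tau_{s_n}\omega_n\}$ is relatively compact in $X$, with all limit points in $S$. In particular, $S\ne\emptyset$.

\noindent
{\rm(ii)} For each $\varepsilon>0$ there is $\delta>0$ such that, if $\zeta_0\in X_+$, $\|\zeta_0\|_1\le\nu$ and $\inf_{\omega\in S}\|\zeta_0-\omega\|_2+|P[\zeta_0]-\mu|\le\delta$, then \eqref{euler} has a global weak solution with $\inf_{\omega\in S}\|\zeta(t)-\omega\|_X\le\varepsilon$ for all $t\ge0$.
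\end{thm}

Section 2 sets up the problem in $\R^4$. Section 3 contains step (1). Section 4 contains steps (2) and (3) and completes the proof of Theorem \ref{var}. In Section 5 we construct weak solutions and deduce Theorem \ref{main}. Theorem \ref{gen} is proved in Section 6.

\section{A minimization problem in four dimensions}

We rewrite the conserved quantities in $\R^4$ and compute the potential of the dipole. In Sections 2--4 we take $\lambda=W=1$.

\subsection{The Newtonian energy}

Let $\Gamma(y)=(4\pi^2)^{-1}|y|^{-2}$ be the fundamental solution of $-\Delta$ in $\R^4$. For $f,g\in L^1\cap L^2(\R^4)$, set
\[
M(f)=\int f\dd y,\qquad D(f,g)=\iint\Gamma(y-z)f(y)g(z)\dd y\dd z,\qquad D(f)=D(f,f).
\]
We split the integral at $|y-z|=\rho$. Since $\int_{|y|<\rho}\Gamma\dd y=\rho^2/4$, Young's inequality gives
\begin{equation}\label{young}
|D(f,g)|\le\frac{\rho^2}4\|f\|_2\|g\|_2+\frac1{4\pi^2\rho^2}\|f\|_1\|g\|_1,\qquad\rho>0.
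\end{equation}
The \emph{lift} of $\omega\in X$ is the function $f(y)=\omega(y_4,|y'|)/|y'|$ of $y=(y',y_4)\in\R^3\times\R$.

\begin{prop}\label{lift}
The lift $f$ of $\omega\in X$ satisfies
\[
\|f\|_1=4\pi\|x_2\omega\|_1,\qquad\|f\|_2^2=4\pi\|\omega\|_2^2,\qquad D(f)=8\pi E[\omega].
\]
On bounded subsets of $X$, the energy $E$ is uniformly continuous for the $L^2$-norm.
\end{prop}

\begin{proof}
Write $y=(x_2\alpha,x_1)$ and $z=(\xi_2\beta,\xi_1)$ with $\alpha,\beta\in\mathbb S^2$. Then $\mathrm dy=x_2^2\dd\alpha\dd x$, which gives the first two identities. The third follows from
\[
\int_{\mathbb S^2}\Gamma(y-z)\dd\beta=\frac1{2\pi}\int_{-1}^1\frac{\mathrm dt}{|x-\xi|^2+2x_2\xi_2(1-t)}=\frac{G(x,\xi)}{x_2\xi_2}.
\]
For the continuity, apply \eqref{young} with large $\rho$ to $D(f)-D(g)=D(f-g,f+g)$.
\end{proof}

\subsection{The best constant}

Let $B=\{y\in\R^4\mid|y|<c_0\}$, and let $\kappa_0=(4\pi^2c_0^2)^{-1}$ be the value of $\Gamma$ on $\partial B$. The lift $f_L$ of $\omega_L$ equals $C_LJ_1(|y|)/|y|>0$ in $B$ and vanishes elsewhere.

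\begin{prop}\label{pot}
We have $\kappa_0M(f_L)=1$, and $\Gamma*f_L=f_L+1$ in $B$.
\end{prop}

\begin{proof}
Set $\varphi=f_L+1$ in $B$ and $\varphi=c_0^2/|y|^2$ outside $B$. On $\partial B$ both expressions have the value $1$ and the radial derivative $-2/c_0$. The second is harmonic, and Bessel's equation says that $-\Delta f_L=f_L$ in $B$. Hence $-\Delta\varphi=f_L$ in $\R^4$. The harmonic function $\varphi-\Gamma*f_L$ tends to zero at infinity, so $\varphi=\Gamma*f_L$. Multiplying by $|y|^2$ and letting $|y|\to\infty$, we find $c_0^2=M(f_L)/(4\pi^2)$.
\end{proof}

Let $\cK$ be the cone of \emph{all} non-negative functions in $L^1\cap L^2(\R^4)$, and define
\[
\kappa=\sup_{f\in\cK,\ f\ne0}\frac{D(f)-\|f\|_2^2}{M(f)^2},\qquad Q(f)=\|f\|_2^2+\kappa M(f)^2-D(f).
\]
The constant $\kappa$ is finite by \eqref{young} with $\rho=2$. Proposition \ref{pot} gives
\begin{equation}\label{DL}
D(f_L)-\|f_L\|_2^2=M(f_L)=\kappa_0M(f_L)^2.
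\end{equation}
Therefore
\[
\kappa\ge\kappa_0>0,\qquad Q\ge0\quad\text{on }\cK.
\]
By a \emph{minimizer} we mean a non-zero $f\in\cK$ with $Q(f)=0$.

\section{Compactness of minimizing sequences}

We call $f\in\cK$ \emph{centered} if each of the four hyperplanes $\{y_j=0\}$ bisects its mass. Every $f\in\cK$ has a centered translate. We show that $Q$ controls the mass of a centered density outside the cube $T_R=[-R,R]^4$, and deduce compactness.

\begin{prop}\label{tail}
For centered $f\in\cK$ and $R>0$,
\[
\frac{\kappa}{8}M(f)\int_{\R^4\setminus T_R}f\dd y\le Q(f)+\frac{D(f)+M(f)^2}R.
\]
\end{prop}

\begin{proof}
For $0<t<R$, cut $f$ into $g_t=f1_{\{y_1<t\}}$ and $h_t=f1_{\{y_1>t\}}$. Then
\[
Q(f)=Q(g_t)+Q(h_t)+2\kappa M(g_t)M(h_t)-2D(g_t,h_t).
\]
Since $Q(g_t),Q(h_t)\ge0$ and $2M(g_t)\ge M(f)$, it follows that
\[
\kappa M(f)\int_{y_1>R}f\dd y\le Q(f)+2D(g_t,h_t).
\]
We average over $t\in(0,R)$. Two points $y,z$ are separated by the cut only for $t$ in an interval of length $|y_1-z_1|$, and $|y|\Gamma(y)\le\Gamma(y)+1$. Hence
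\[
\int_0^R2D(g_t,h_t)\dd t\le\iint|y-z|\,\Gamma(y-z)f(y)f(z)\dd y\dd z\le D(f)+M(f)^2.
\]
The same argument applies to each of the eight half-spaces $\{\pm y_j>R\}$, and we add the resulting bounds.
\end{proof}

\begin{lem}\label{cpt}
Let $f_n\in\cK$ be centered, with $M(f_n)\to M_0>0$ and $Q(f_n)\to0$. Then a subsequence converges in $L^1\cap L^2$ to a centered minimizer.
\end{lem}

\begin{proof}
By \eqref{young} with $\rho=1$, we have $\frac34\|f_n\|_2^2\le Q(f_n)+M(f_n)^2$. So $\|f_n\|_2$ and $D(f_n)$ are bounded, and $f_n\rightharpoonup f\ge0$ in $L^2$ along a subsequence. By Proposition \ref{tail},
\begin{equation}\label{tight}
\limsup_{n\to\infty}\int_{\R^4\setminus T_R}f_n\dd y\le\frac CR.
\end{equation}
Thus $f\in\cK$ and $M(f)=M_0$.

On the set $\{y,z\in T_R,\ |y-z|\ge\rho\}$ the kernel $\Gamma(y-z)$ is square integrable, and $f_n(y)f_n(z)\rightharpoonup f(y)f(z)$ in $L^2(\R^8)$. We estimate the rest of $D(f_n)$ as in \eqref{young}, using \eqref{tight}, and get
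\[
\limsup_{n\to\infty}D(f_n)\le D(f)+C\rho^2+\frac C{\rho^2R}.
\]
Let $R\to\infty$ and then $\rho\to0$. Since $Q(f_n)\to0$,
\[
\limsup_{n\to\infty}\|f_n\|_2^2\le D(f)-\kappa M_0^2=\|f\|_2^2-Q(f).
\]
But $Q(f)\ge0$ and $\|f\|_2\le\liminf\|f_n\|_2$. Hence $Q(f)=0$ and $f_n\to f$ in $L^2$. By \eqref{tight} the convergence also holds in $L^1$, and so $f$ is centered.
\end{proof}

\section{Uniqueness of minimizers}

We show that a centered minimizer is radial, and then that it is a multiple of $f_L$.

\subsection{Reflection}

Let $H$ be an open half-space and let $\sigma$ be the reflection in $\partial H$. The \emph{polarization} $f^H$ of $f\in\cK$ equals $\max\{f,f\circ\sigma\}$ in $H$ and $\min\{f,f\circ\sigma\}$ outside $H$. It only exchanges values at mirror points, so it has the same $L^1$- and $L^2$-norms as $f$.

\begin{prop}\label{pol}
With $u=f-f\circ\sigma$ and $u_\pm=\max\{\pm u,0\}$,
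\[
D(f^H)-D(f)=2\int_H\int_H\big(\Gamma(y-z)-\Gamma(y-\sigma z)\big)u_+(y)u_-(z)\dd y\dd z.
\]
\end{prop}

\begin{proof}
The even part $e=(f+f\circ\sigma)/2$ and the odd part $u/2$ of $f$ are orthogonal for $D$. Hence
\[
D(f)=D(e)+\frac12\int_H\int_H\big(\Gamma(y-z)-\Gamma(y-\sigma z)\big)u(y)u(z)\dd y\dd z.
\]
Passing from $f$ to $f^H$ leaves $e$ unchanged and replaces $u=u_+-u_-$ by $u_++u_-$ in $H$. The kernel is symmetric in $y,z$, and the identity follows by subtraction.
\end{proof}

\begin{lem}\label{rad}
Every centered minimizer $f$ is radial.
\end{lem}

\begin{proof}
Suppose that $\partial H$ bisects the mass of $f$, that is, $\int_Hu_+=\int_Hu_-$. Since $Q(f^H)\ge0=Q(f)$, we have $D(f^H)\le D(f)$. The kernel in Proposition \ref{pol} is positive, because $|y-z|<|y-\sigma z|$ for $y,z\in H$. Therefore one of $u_\pm$ vanishes a.e.\ in $H$, and then so does the other. Thus $f$ is symmetric about every hyperplane that bisects its mass.

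This applies to the four coordinate hyperplanes, so $f(-y)=f(y)$. Consequently every hyperplane through the origin bisects the mass. The reflections in these hyperplanes generate $O(4)$, and so $f$ is radial.
\end{proof}

\subsection{Radial minimizers}

Newton's theorem \cite[Theorem 9.7]{LL} states that the mean of $\Gamma(y-\cdot)$ over the sphere of radius $|z|$ about the origin is $\min\{\Gamma(y),\Gamma(z)\}$. It allows us to compare a radial density directly with $f_L$.

\begin{lem}\label{uniq}
If $f$ is a radial minimizer, then $\kappa=\kappa_0$ and $f=cf_L$ for some $c>0$.
\end{lem}

\begin{proof}
The kernel $N(y,z)=\min\{\Gamma(y),\Gamma(z)\}-\kappa_0$ is positive on $B\times B$ and non-positive elsewhere. By Newton's theorem and Proposition \ref{pot},
\[
\int_BN(y,z)f_L(z)\dd z=\Gamma*f_L(y)-\kappa_0M(f_L)=f_L(y),\qquad y\in B.
\]
Write $f=wf_L$ in $B$. Using $Q(f)=0$ and Newton's theorem again, we obtain
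\begin{align*}
\|f\|_2^2+(\kappa-\kappa_0)M(f)^2&=\iint N(y,z)f(y)f(z)\dd y\dd z\\
&\le\int_B\int_BN(y,z)f_L(y)f_L(z)\,w(y)w(z)\dd y\dd z\\
&\le\int_B\int_BN(y,z)f_L(y)f_L(z)\,\frac{w(y)^2+w(z)^2}2\dd y\dd z=\int_Bf^2\dd y.
\end{align*}
Since $\kappa\ge\kappa_0$, this forces $\kappa=\kappa_0$, $f=0$ a.e.\ outside $B$, and equality throughout. Equality in the last line means that $w$ is constant a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
By the definition of $\kappa$, there are centered $f_n\in\cK$ with $M(f_n)=1$ and $Q(f_n)\to0$. So a centered minimizer exists by Lemma \ref{cpt}. By Lemmas \ref{rad} and \ref{uniq} and by \eqref{DL}, $\kappa=\kappa_0$ and the centered minimizers are exactly the positive multiples of $f_L$.

Now let $f$ be the lift of $\omega\in X_+$. Proposition \ref{lift} and $\kappa=\kappa_0$ give $M(f)=4\pi P[\omega]$ and $Q(f)=4\pi\cQ[\omega]$. A lift is even in $y_1,y_2,y_3$, so the lift of $\tau_s\omega$ is centered for a suitable $s$. This proves that $\cQ\ge0$ and identifies its zeros. Finally, let $\omega_n$ be as in the theorem, and choose $s_n$ so that the lift $f_n$ of $\tau_{s_n}\omega_n$ is centered. By Lemma \ref{cpt}, every subsequence of $\{f_n\}$ has a further subsequence converging in $L^1\cap L^2$ to a multiple of $f_L$ with mass $M(f_L)$, that is, to $f_L$. Hence $\tau_{s_n}\omega_n\to\omega_L$ in $X$.
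\end{proof}

\section{Orbital stability}

The passage from Theorem \ref{var} to Theorem \ref{main} is the usual one, as in \cite[Section 5]{AC}. It requires a weak solution that conserves $P$ and $\cQ$, and we give the construction for completeness.

\subsection{Weak solutions and conservation laws}

We use two standard results.
\begin{itemize}
\item[(A)] For $\zeta_0\in C_c^\infty(\R^2)$ with zero mean, \eqref{euler} has a unique global smooth solution transported by the area-preserving flow of $v$. The quantities $\|\zeta\|_q$, $\int x_2\zeta\dd x$ and $\|v\|_2$ are finite and constant in time \cite[Chapters 1, 3 and 4]{MB}.
\item[(B)] Let $v\in L^\infty(0,\infty;H^1(\R^2))$ be divergence-free. A distributional solution $\zeta\in L^\infty(0,\infty;L^1\cap L^2)$ of $\partial_t\zeta+\operatorname{div}(v\zeta)=0$ with datum $\zeta_0\in L^1\cap L^2$ has a representative in $C([0,\infty);L^1\cap L^2)$, and $\|\zeta(t)\|_q=\|\zeta_0\|_q$ for $q=1,2$ \cite[Theorem II.3]{DL}.
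\end{itemize}

\begin{prop}\label{weak}
For $\zeta_0\in X_+\cap L^1$, there is a global weak solution of \eqref{euler}, odd in $x_2$, such that $\zeta(t)\in X_+$ and $\|\zeta(t)\|_1$, $\|\zeta(t)\|_2$, $E[\zeta(t)]$, $P[\zeta(t)]$ are independent of $t\ge0$.
\end{prop}

\begin{proof}
Approximate $\zeta_0$ in $X\cap L^1$ by non-negative functions in $C_c^\infty(\R^2_+)$, and let $(\zeta_n,v_n)$ be the solutions given by (A) for their odd extensions. By uniqueness $\zeta_n$ stays odd, so the flow preserves $\R^2_+$ and $\zeta_n(t)\in X_+$. With norms taken over $\R^2$, we have $\|v_n\|_2^2=4E[\zeta_n]$ and $\|\nabla v_n\|_2=\|\zeta_n\|_2$. Thus $v_n(t)$ is bounded in $H^1$ and $v_n\zeta_n(t)$ is bounded in $L^1$, uniformly in $n$ and $t$.

For each $\phi\in C_c^\infty(\R^2)$, the functions $t\mapsto\int\zeta_n\phi\dd x$ are therefore uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence $\zeta_n(t)\rightharpoonup\zeta(t)$ in $L^2$ and in $L^{4/3}$ for every $t$, where $\zeta$ is weakly continuous in $L^2$ and bounded in $L^1\cap L^2$. Convolution with $k$ is bounded from $L^{4/3}$ to $L^4$, so Rellich's theorem gives $v_n(t)\to k*\zeta(t)$ in $L^2_{\rm loc}$. By dominated convergence in time, $\zeta$ solves \eqref{euler} in the sense of distributions. By (B), it is a global weak solution with constant $L^1$- and $L^2$-norms. In particular, $\zeta_n(t)\to\zeta(t)$ strongly in $L^2$. Fatou's lemma gives $\zeta(t)\in X_+$, and $E$ is conserved by Proposition \ref{lift}.

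For the impulse, take a smooth $0\le\chi\le1$ with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. The gradient of $x_2\chi(x/R)$ is bounded uniformly in $R$ and vanishes for $|x|<R$. Testing the equation for $\zeta_n$ with this function yields
\[
\limsup_{n\to\infty}\int x_2\chi(x/R)\zeta_n(t)\dd x\le\int x_2\chi(x/R)\zeta_0\dd x+C\int_0^t\|\zeta(s)\|_{L^2(|x|>R)}\dd s.
\]
The right-hand side tends to zero as $R\to\infty$. Hence $P[\zeta(t)]=\lim P[\zeta_n(t)]=P[\zeta_0]$.
\end{proof}

\subsection{Stability of the dipole}

\begin{proof}[Proof of Theorem \ref{main}]
With $A=W\lambda^{1/2}$, the map $\zeta\mapsto A\zeta(\lambda^{1/2}x,At)$ preserves \eqref{euler} and takes the dipole with parameters $(1,1)$ to the one with parameters $(\lambda,W)$. So we may assume that $\lambda=W=1$.

If the theorem fails for some $\varepsilon$, there are data $\zeta_{0,n}$ satisfying \eqref{small} with $\delta=1/n$ whose solutions $\zeta_n$ from Proposition \ref{weak} violate \eqref{stab} at some times $t_n$. The data are bounded in $X$. By the conservation laws and Proposition \ref{lift},
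\[
P[\zeta_n(t_n)]=P[\zeta_{0,n}]\to P[\omega_L],\qquad\cQ[\zeta_n(t_n)]=\cQ[\zeta_{0,n}]\to\cQ[\omega_L]=0.
\]
Theorem \ref{var} gives $\inf_s\|\zeta_n(t_n)-\tau_s\omega_L\|_X\to0$, a contradiction.
\end{proof}

\section{Vortex pairs with a mass constraint}

It remains to prove Theorem \ref{gen}. The constraint $\|\omega\|_1\le\nu$ is not invariant under the motions of $\R^4$, so we work in the half plane. If a maximizing sequence had two distant parts, a polarization would bring them together and gain a fixed amount of energy. The next proposition shows that what is left over carries no energy.

\begin{prop}\label{van}
Let $\{r_n\}$ and $\{g_n\}$ be bounded in $X\cap L^1$. If $\tau_{s_n}r_n\rightharpoonup0$ in $L^2$ for every sequence $\{s_n\}\subset\R$, then $\iint G(x,\xi)g_n(x)r_n(\xi)\dd x\dd\xi\to0$.
\end{prop}

\begin{proof}
Set $G_b=G((0,b),\cdot)$. Then $G_1\in L^4(\R^2_+)$ and $G_b=G_1(\cdot/b)$ for $b>0$. So $\|G_b\|_4=Cb^{1/2}$, and $\{G_b\mid0\le b\le R\}$ is compact in $L^4$. Consider
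\[
\psi_n(x)=\int G(x,\xi)r_n(\xi)\dd\xi=\int G_{x_2}\,\tau_{x_1}r_n\dd\xi.
\]
The $r_n$ are bounded in $L^{4/3}$, and every sequence of their translates tends weakly to zero in that space. Hence $|\psi_n|\le Cx_2^{1/2}$, and $\psi_n\to0$ uniformly on each strip $\{x_2\le R\}$. It follows that $\limsup|\int\psi_ng_n\dd x|\le CR^{-1/2}\sup_n\|x_2g_n\|_1$ for every $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
\emph{Step 1. Scaling.} Proposition \ref{lift} and \eqref{young} with $\rho^2=2/\lambda$ give $F[\omega]\le\lambda P[\omega]^2/(4\pi)-\|\omega\|_2^2/(4\lambda)$ on $X_+$. So $m<\infty$, and both $S$ and $\{\omega_n\}$ are bounded in $X\cap L^1$. The dilation $\omega^\ell=\ell^{-2}\omega(\cdot/\ell)$ preserves $\|\omega\|_1$ and $E$, multiplies $P$ by $\ell$, and divides $\|\omega\|_2$ by $\ell$. If $\omega\in K_{\mu,\nu}$ and $\ell$ is large, then $\omega^\ell/\ell\in K_{\mu,\nu}$ and $F[\omega^\ell/\ell]>0$. Hence $m>0$. For $\ell=\mu/P[\omega]$, the inequality $F[\omega^\ell]\le m$ reads
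\begin{equation}\label{dil}
E[\omega]-\frac{P[\omega]^2}{2\lambda\mu^2}\|\omega\|_2^2\le m\qquad\text{for }0\ne\omega\in X_+,\ \|\omega\|_1\le\nu.
\end{equation}

\emph{Step 2. Convergence of the energy.} We have $\liminf E[\omega_n]\ge m>0$. By Proposition \ref{van}, after translating and passing to a subsequence, $\omega_n\rightharpoonup\omega\ne0$ in $L^2$. Here $\omega\in X_+$, $P[\omega]\le\mu$ and $\|\omega\|_1\le\nu$. We claim that $r_n=\omega_n-\omega$ satisfies the hypothesis of Proposition \ref{van}. Taking $g_n=\omega_n+\omega$ then gives $E[\omega_n]\to E[\omega]$.

Suppose instead that $\tau_{s_n}r_n\rightharpoonup\eta\ne0$ along a subsequence. Since $r_n\rightharpoonup0$, we have $|s_n|\to\infty$, and so $\tau_{s_n}\omega_n\rightharpoonup\eta\ge0$. Set $\eta_b(x)=\eta(b-x_1,x_2)$ and fix $b$ so large that $\int\omega\eta_b\dd x<\min\{\|\omega\|_2^2,\|\eta\|_2^2\}$. Then $\omega-\eta_b$ takes both signs, and there are compact sets $A_\pm\subset\R^2_+$ with $\pm\int_{A_\pm}(\omega-\eta_b)\dd x>0$.

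Let $\sigma_n$ be the reflection in the line $x_1=(s_n+b)/2$. For large $n$ both sets $A_\pm$ lie on the same side $H_n\subset\R^2_+$ of this line. We have $u_n=\omega_n-\omega_n\circ\sigma_n\rightharpoonup\omega-\eta_b$, and $G(x,\sigma_n\xi)\to0$ uniformly on $A_+\times A_-$. So for some $c>0$ and all large $n$,
\[
\int_{A_\pm}(u_n)_\pm\dd x\ge c,\qquad G(x,\xi)-G(x,\sigma_n\xi)\ge c\quad\text{on }A_+\times A_-.
\]
The last kernel is positive on all of $H_n\times H_n$. Since $G$ is symmetric and $G(\sigma_nx,\sigma_n\xi)=G(x,\xi)$, the computation of Proposition \ref{pol} applies to it and gives
\[
E[\omega_n^{H_n}]-E[\omega_n]=\int_{H_n}\int_{H_n}\big(G(x,\xi)-G(x,\sigma_n\xi)\big)(u_n)_+(x)(u_n)_-(\xi)\dd x\dd\xi\ge c^3.
\]
This polarization preserves $P$ and the $L^1$- and $L^2$-norms. Applying \eqref{dil} to $\omega_n^{H_n}$ and letting $n\to\infty$, we get $m+c^3\le m$. This contradiction proves the claim.

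\emph{Step 3. Conclusion.} By Step 2 and \eqref{dil},
\[
\|\omega\|_2^2\le\lim_{n\to\infty}\|\omega_n\|_2^2=2\lambda(E[\omega]-m)\le\frac{P[\omega]^2}{\mu^2}\|\omega\|_2^2\le\|\omega\|_2^2.
\]
Thus $P[\omega]=\mu$, $\omega\in S$ and $\omega_n\to\omega$ in $L^2$. By dominated convergence,
\[
\|x_2(\omega_n-\omega)\|_1=2\int x_2(\omega-\omega_n)_+\dd x+\mu_n-\mu\to0.
\]
So every subsequence of the original sequence has a further subsequence which, after translation, converges in $X$ to an element of $S$. Now choose $s_n$ so that the line $x_1=s_n$ bisects the impulse of the original $\omega_n$. Along each such subsequence, $s_n$ differs from the translation used by a bounded amount, and (i) follows.

For (ii), take admissible data $\zeta_{0,n}$ with $\delta=1/n$, their solutions $\zeta_n$ from Proposition \ref{weak}, and any times $t_n$. Then $F[\zeta_{0,n}]\to m$ by Proposition \ref{lift}. By the conservation laws, (i) applies to $\zeta_n(t_n)$. Since $S$ is invariant under $\tau_s$, the distance in $X$ from $\zeta_n(t_n)$ to $S$ tends to zero. This proves (ii).
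\end{proof}

\begin{rem}
For $\lambda=1$ we have $2F=\mu^2/(\pi c_0^2)-\cQ$ on $K_{\mu,\nu}$. By Theorem \ref{var} and scaling, for any $\lambda$ the set $S$ is the orbit of the Lamb dipole of strength $\lambda$ and impulse $\mu$ exactly when this dipole satisfies $\|\omega_L\|_1\le\nu$. Since $\|\omega_L\|_1$ is an absolute constant times $\mu\lambda^{1/2}$, this recovers \cite[Theorem 1.5]{AC}.
\end{rem}

\end{document}
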